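\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{cmthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hH}{\widehat{H}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hmed}{\widehat{m}}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\ol}{\overline}

\title{A short proof of the embedding theorem\\
for free actions on median sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Basarab's theorem that a free action on a median
set embeds in a free and transitive one, including its assertions on
uniqueness, local linearity and discreteness. It uses only the universal
cover of a graph and the centre of three vertices in a tree. The two
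universal extensions constructed by Basarab then follow by writing down
presentations.
\end{abstract}

\section*{Introduction}

Suppose that a group acts freely on a treelike space. Can the group and the
space be enlarged so that the action becomes transitive and remains free?
For $\Lambda$-trees, with $\Lambda$ a totally ordered abelian group,
Chiswell and M\"uller answered this by means of length functions and string
rewriting.

\begin{cmthm}[{\cite[Theorem 5.4]{CM}}]
Every free action without inversions on a $\Lambda$-tree embeds,
equivariantly and isometrically, in a free transitive action without
inversions of a larger group on a $\Lambda$-tree.
\end{cmthm}

Basarab \cite{Bas} proved a counterpart for arbitrary median sets. (For other
constructions of free transitive actions on median spaces, see \cite{Az}.)
He starts from the tree of reduced words of a free product. This tree is in
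general not invariant under the group, and a case analysis controls the
defect. He then obtains the median operation, and its uniqueness, from the
duality between median sets and spaces of prime convex subsets. A further
study of the induced partial order describes the cells. The only other proof
known to us is an earlier, more technical one mentioned in \cite{Bas}.

Our purpose is to prove the same theorem without reduced words, prime convex
subsets or duality. We use an invariant tree, in which each translate of the
given median set has a vertex of its own. The new median operation is
computed coordinatewise from the projections to these translates. The one
thing to check is that the prescribed coordinates belong to an actual point,
and this holds because deleting a vertex other than the centre of a tripod
cuts off at most one of its three ends. We first recall the terminology
of \cite{Bas}.

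\begin{defn}
A \emph{median set} (or \emph{median algebra} \cite{BH}) is a set $Y$ with a
symmetric ternary operation $m$ such that $m(x,x,y)=x$ and
\[
m(m(x,y,z),a,b)=m(m(x,a,b),m(y,a,b),z).
\]
The \emph{cell} with ends $a,b$ is
$[a,b]=\{m(a,b,z)\mid z\in Y\}=\{z\in Y\mid m(a,b,z)=z\}$.
\end{defn}

\begin{defn}
A subset $M$ of a median set $Y$ is \emph{convex} if $[a,b]\subseteq M$ for
all $a,b\in M$. A nonempty convex subset $M$ is \emph{retractible} if there is
a map $\psi:Y\to M$ with $[x,a]\cap M=[\psi(x),a]$ for all $x\in Y$, $a\in M$;
this map is the \emph{folding} associated to $M$. The median set is
\emph{simplicial} if its cells are finite, and \emph{locally linear} if
$[a,b]=[a,z]\cup[z,b]$ whenever $z\in[a,b]$.
\end{defn}

\begin{defn}
A \emph{median group} is a group with a median operation which is invariant
under left multiplication.
\end{defn}

The main result is the following \cite[Theorem 1]{Bas}.

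\begin{thm}\label{main}
Let a group $H$ act freely on a set $X$, and let $b_1\in X$. There are a group
$\hH\supseteq H$, an injection $\iota:X\to\hH$ and a map $\varphi:\hH\to X$
with $\varphi\circ\iota=1_X$, which have the following properties.
\begin{enumerate}
\item[\rm(1)] Both $\iota$ and $\varphi$ are $H$-equivariant.
\item[\rm(2)] $\iota(b_1)=1$, $\iota(Hb_1)=H$, and $\hH$ is generated by
$\iota(X)$.
\item[\rm(3)] Each $H$-invariant median operation $m$ on $X$ has exactly one
extension $\hmed$ to $\hH$ such that $(\hH,\hmed)$ is a median group in which
$\iota(X)$ is a retractible convex subset with folding $\iota\circ\varphi$.
\item[\rm(4)] If $m$ is locally linear, or simplicial, then so is $\hmed$.
\end{enumerate}
\end{thm}

The other two theorems of \cite{Bas} concern the category {\bf FAMS} of free
actions $(H,X)$ of groups on nonempty median sets. A morphism
$(\psi_0,\psi):(H,X)\to(K,Y)$ consists of a group morphism $\psi_0$ and a
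morphism of median sets $\psi$ with $\psi(hx)=\psi_0(h)\psi(x)$. It is an
\emph{embedding} if both maps are injective. We call it \emph{relatively
transitive} if $\psi(X)$ lies in a single $K$-orbit.

\begin{thm}\label{rel}
Every object $(H,X)$ of {\bf FAMS} has a relatively transitive embedding
$(H,X)\to(\hH,\hX)$ through which each relatively transitive morphism
$(H,X)\to(K,Y)$ factors uniquely.
\end{thm}

\begin{thm}\label{trans}
Every object $(H,X)$ of {\bf FAMS} has an embedding into a free transitive
action through which each morphism from $(H,X)$ to a free transitive action
factors uniquely. Moreover, median groups, pointed at $1$, form a reflective
full subcategory of the category of free actions on pointed median sets.
\end{thm}

All three theorems are Basarab's, and the group and retraction that we obtain
are his too (Remark~\ref{same}). So is the strategy of embedding the group in
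a known median set and checking closure under the median; he uses a power
set, where we use a product of copies of $X$. Our tree is a Bass--Serre tree
\cite{Se}. Gluing spaces at points along such a tree is a familiar device:
see the graphs of actions of Levitt \cite{Le} and Guirardel
\cite[Section 4]{Gu}, and compare \cite[Proposition 4.2]{Bas98} for locally
linear median groups. Projections to pieces and centres of triples are
likewise standard tools for tree-graded spaces \cite{DS},
\cite[Section 5.2]{Ge}. What we contribute is the reduction of
Theorem~\ref{main} to these devices. No result of the papers just named is
used in the proofs.

Section 1 collects standard facts. Section 2 constructs $\hH$, $\iota$ and
$\varphi$, and Section 3 completes the proof of Theorem~\ref{main}.
Theorems~\ref{rel} and~\ref{trans} are deduced in Section 4.

\section{Preliminaries on foldings and trees}

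\subsection{Foldings}

Foldings, also called gate maps \cite{Bo}, have several customary
definitions. For completeness we prove the well-known lemma that reconciles
them.

\begin{lem}\label{fold}
For a retraction $\psi$ of a median set $Y$ onto a convex subset $M$, the
following are equivalent.
\begin{enumerate}
\item[\rm(1)] $\psi$ is the folding associated to $M$.
\item[\rm(2)] $\psi$ is a morphism of median sets.
\item[\rm(3)] $\psi\,m(x,y,z)=m(\psi x,\psi y,z)$ for all $x,y,z\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (2). A median with two arguments in $M$ lies in $M$, so it is
unchanged when $\psi$ is applied to its arguments. This gives (3). It also
gives $m(x,a,y)=m(\psi x,a,y)$ for $a,y\in M$, and hence (1).

Any idempotent map satisfying (3) is a morphism, because
\[
\psi\,m(x,y,z)=\psi^2m(x,y,z)=\psi\,m(z,\psi x,\psi y)=m(\psi z,\psi x,\psi y).
\]
In particular the maps $r:x\mapsto m(x,a,b)$ are morphisms.

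Assume (1), and consider such an $r$ with $a,b\in M$. As $rx\in M$, we have
$\psi x\in[x,rx]$, and applying $r$ gives $r\psi x=rx$. For
$a=\psi\,m(x,y,z)$ and $b=m(\psi x,\psi y,\psi z)$ we conclude that
$a=ra=m(rx,ry,rz)=rb=b$, which is (2).
\end{proof}

\subsection{Trees and coverings}

Any three vertices $u,v,w$ of a tree have a \emph{centre} $c$, the vertex
nearest to $w$ on the geodesic from $u$ to $v$. The geodesics from $c$ to
$u$, $v$ and $w$ pairwise meet only in $c$.

A connected graph $\Gamma$, in which multiple edges are allowed, has a
universal cover $\rho:T\to\Gamma$, and $T$ is a tree. The map $\rho$ sends the
edges at a vertex $a$ bijectively to the edges at $\rho(a)$. We need the
usual \emph{lifting property} \cite[Sections 1.3 and 1.A]{Ha}: if $h$ is an
automorphism of $\Gamma$ and $a,b$ are vertices of $T$ with
$h\rho(a)=\rho(b)$, then exactly one automorphism $g$ of $T$ satisfies
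$\rho g=h\rho$ and $ga=b$.

\section{The tree associated to a free action}

In this section $H$ acts freely on a set $X$ with base point $b_1$, and no
median operation is involved. We realize $X$ as the set of neighbours of a
vertex in a tree.

\begin{lem}\label{tree}
There are a tree $T$ with bipartition $V\sqcup P$ of its vertices, a group
$\hH\supseteq H$ acting on $T$ and preserving $V$ and $P$, and a vertex
$o\in P$, such that
\begin{enumerate}
\item[\rm(1)] $\hH$ acts freely and transitively on $V$, and transitively
on $P$;
\item[\rm(2)] the stabilizer of $o$ is $H$, and the $H$-set of neighbours of
$o$ is isomorphic to $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Since the action is free, there is an $H$-equivariant surjection
$\theta:X\to H$: put $\theta(hb)=h$ for $b$ in a set of orbit representatives.
Let $\Gamma$ be the graph with vertex set $H\sqcup\{*\}$ and edge set $X$, the
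edge $x$ joining $*$ to $\theta(x)$. It is connected. The group $H$ acts on
it, fixing $*$ and permuting the other vertices freely and transitively.

Let $\rho:T\to\Gamma$ be the universal cover, and let $\hH$ be the group of
all lifts to $T$ of elements of $H$. Put $V=\rho^{-1}(H)$ and
$P=\rho^{-1}(*)$, and pick $o\in P$. The lifting property gives (1). It also
shows that each $h\in H$ has exactly one lift fixing $o$, which identifies
$H$ with the stabilizer of $o$. The neighbours of $o$ correspond to the edges
at $o$, and $\rho$ maps these bijectively and equivariantly onto $X$.
\end{proof}

For $p\in P$ let $X_p\subseteq V$ be the set of neighbours of $p$. For a
vertex $a\ne p$, let $\pi_p(a)\in X_p$ be the vertex following $p$ on the
geodesic from $p$ to $a$. Because $T$ is a tree,
\begin{equation}\label{const}
\text{$\pi_p$ fixes $X_p$ pointwise and is constant on every path avoiding $p$.}
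\end{equation}

We identify $X$ with $X_o$, and $\hH$ with $V$ by $g\mapsto gb_1$. Then
$\hH$ acts on $V$ by left multiplication, $b_1=1$, $Hb_1=H$, and
$X_{go}=gX$. Let $\iota$ be the inclusion $X\subseteq\hH$, and let $\varphi$
be the restriction of $\pi_o$ to $\hH$. Both maps are $H$-equivariant, since
$H$ fixes $o$. Two elements $u,v\in\hH$ at distance $2$ in $T$ have the form
$gx,gy$ with $x,y\in X$, so $u^{-1}v=x^{-1}y$. As $T$ is connected, $X$
generates $\hH$. This proves assertions (1) and (2) of Theorem~\ref{main}.

\section{Gluing median operations along the tree}

We now assemble median operations on the sets $X_p$ into one on $V$. The
group plays no part in this step.

\begin{prop}\label{glue}
Let each $X_p$ carry a median operation $m_p$. There is exactly one ternary
operation $\hmed$ on $V$ such that
\begin{equation}\label{coord}
\pi_p\,\hmed(u,v,w)=m_p(\pi_pu,\pi_pv,\pi_pw)
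\qquad\text{for all $p\in P$ and $u,v,w\in V$.}
\end{equation}
It is a median operation, and it restricts to $m_p$ on each $X_p$, which is
convex. If all the $m_p$ are locally linear, or all are simplicial, then so
is $\hmed$.
\end{prop}

\begin{proof}
\emph{Uniqueness and axioms.} The geodesic between distinct $u,v\in V$ passes
through some $p\in P$, and then $\pi_pu\neq\pi_pv$. So the $\pi_p$ embed $V$
in $\prod_pX_p$. Hence at most one operation satisfies \eqref{coord}, and such
an operation inherits the median identities from the product.

\emph{Existence.} Let $c$ be the centre of $u,v,w\in V$. Choose any $p\in P$
equal or adjacent to $c$, and put
\begin{equation}\label{formula}
t=m_p(\pi_pu,\pi_pv,\pi_pw)\in X_p.
\end{equation}
Then $t$ has the required coordinate at $p$. Let $q\in P\setminus\{p\}$. The
star $\{p\}\cup X_p$ contains $c$ and $t$ but not $q$, so $\pi_qt=\pi_qc$ by
\eqref{const}. At least two of the geodesics from $c$ to $u,v,w$ avoid $q$, so
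at least two of $\pi_qu,\pi_qv,\pi_qw$ equal $\pi_qc$. Their median is
therefore $\pi_qc=\pi_qt$. Thus $\hmed(u,v,w)=t$ satisfies \eqref{coord}.

\emph{Cells.} Let $u\ne v$ be joined by the geodesic
$u=u_0,p_1,u_1,\dots,p_n,u_n=v$. Writing $[\,\cdot\,,\cdot\,]_p$ for the cells
of $(X_p,m_p)$, we claim that
\begin{equation}\label{cell}
[u,v]=\bigcup_{k=1}^n\,[u_{k-1},u_k]_{p_k}.
\end{equation}
For any $w\in V$ the centre of $u,v,w$ lies on this geodesic, so it is equal or
adjacent to some $p_k$. For such a $k$, formula \eqref{formula} gives
\[
\hmed(u,v,w)=m_{p_k}(u_{k-1},u_k,\pi_{p_k}w)\in[u_{k-1},u_k]_{p_k}.
\]
Conversely, if $w\in[u_{k-1},u_k]_{p_k}$, then the centre is $w$ or $p_k$, and
the same formula gives $\hmed(u,v,w)=w$. This proves \eqref{cell}.

The case $n=1$ shows that $X_p$ is convex, and then $\hmed$ restricts to $m_p$
by \eqref{coord}. If the $m_p$ are simplicial, \eqref{cell} is a finite union
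of finite sets. Finally, let the $m_p$ be locally linear and let
$z\in[u_{k-1},u_k]_{p_k}$. The geodesic from $u$ to $z$ is
$u_0,\dots,u_{k-1}$, followed by $p_k,z$ unless $z=u_{k-1}$, and symmetrically
for the geodesic from $v$ to $z$. Hence $[u,z]\cup[z,v]$ is the union in
\eqref{cell} with its $k$-th term replaced by
$[u_{k-1},z]_{p_k}\cup[z,u_k]_{p_k}$. By hypothesis the replacement changes
nothing, so $[u,z]\cup[z,v]=[u,v]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to prove (3) and (4). Given an $H$-invariant median operation $m$
on $X$, define an operation on $X_{go}=gX$ by
\[
m_{go}(gx,gy,gz)=g\,m(x,y,z).
\]
This depends only on the vertex $go$, since the stabilizer $H$ of $o$
preserves $m$. Proposition~\ref{glue} yields a median operation $\hmed$ on
$V=\hH$ which extends $m$, makes $X$ convex and satisfies (4). The group $\hH$
preserves the tree and the family $(m_p)$, so it preserves $\hmed$ by the
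uniqueness in the proposition. By \eqref{coord} at $p=o$, the retraction
$\varphi$ is a morphism, and hence a folding (Lemma~\ref{fold}).

Let $m'$ be any extension of $m$ as in (3). Then $\varphi$ and all left
translations are morphisms for $m'$. Hence so is each map
$\pi_{go}:u\mapsto g\varphi(g^{-1}u)$ from $(\hH,m')$ to $(X_{go},m_{go})$.
This says that $m'$ satisfies \eqref{coord}, so $m'=\hmed$.
\end{proof}

\section{The two closures of a free action}

Fix an object $(H,X)$ of {\bf FAMS} and a point $b_1\in X$, and keep the
notation of Sections 2 and 3. Median sets and median groups are defined by
identities, so they can be given by generators and relations. We obtain both
closures in this way, and Theorem~\ref{main} ensures that $X$ embeds in them.

\subsection{The relatively-transitive closure}

We first record a universal property of $\hH$. Recall that
$H\subseteq X\subseteq\hH$.

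\begin{lem}\label{univ}
Let $\kappa$ be a map from $X$ to a group $K$ with $\kappa(1)=1$ and
$\kappa(hx)=\kappa(h)\kappa(x)$ for $h\in H$, $x\in X$. Then $\kappa$ extends
uniquely to a group morphism $\hH\to K$.
\end{lem}

\begin{proof}
For $p=go$ and $x,y\in X$, put $\delta_p(gx,gy)=\kappa(x)^{-1}\kappa(y)$. By
hypothesis this does not depend on the choice of $g$. Define $f:\hH\to K$ by
induction on the distance from $1$ in $T$: put $f(1)=1$, and
$f(v)=f(u)\delta_p(u,v)$ if the geodesic from $1$ to $v$ ends with $u,p,v$.
For each $p$, with $a=\pi_p(1)$, we then have $f(v)=f(a)\delta_p(a,v)$ for all
$v\in X_p$. Hence $f(u)^{-1}f(v)=\delta_p(u,v)$ for all $u,v\in X_p$. In
particular $f(gy)=f(g)\kappa(y)$ for $g\in\hH$, $y\in X$. Thus $f$ extends
$\kappa$. Since $X$ generates $\hH$, the map $f$ is a morphism, and it is the
only one extending $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rel}]
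Let $\hX$ be the median set with generators $\ol u$ $(u\in\hH)$ and relations
\[
m(\ol{gx},\ol{gy},\ol{gz})=\ol{g\,m(x,y,z)}\qquad(g\in\hH,\ x,y,z\in X).
\]
Left multiplication permutes the generators and the relations, so $\hH$ acts
on $\hX$. By Theorem~\ref{main}, $\ol u\mapsto u$ defines an equivariant
morphism $\hX\to(\hH,\hmed)$. Consequently the action on $\hX$ is free and
$x\mapsto\ol x$ is injective. Together with $H\subseteq\hH$, this map is a
relatively transitive embedding.

Let $(\psi_0,\psi):(H,X)\to(K,Y)$ be relatively transitive, and put
$e=\psi(b_1)$. There is a unique map $\kappa:X\to K$ with
$\psi(x)=\kappa(x)e$. It extends $\psi_0$ and satisfies the hypotheses of
Lemma~\ref{univ}. A factorization $(\hpsi_0,\hpsi)$ must satisfy
\[
\hpsi_0|_X=\kappa,\qquad \hpsi(\ol u)=\hpsi_0(u)e,
\]
so there is at most one. Conversely, the first equation defines $\hpsi_0$ by
the lemma. The second respects the relations of $\hX$, because
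$\hpsi_0(gx)e=\hpsi_0(g)\psi(x)$. The resulting morphism $\hpsi$ is
equivariant on generators, hence everywhere, and $\hpsi(\ol x)=\psi(x)$.
\end{proof}

\begin{rem}\label{same}
Lemma~\ref{univ} says that $\hH=H*F$, where $F$ is free on a set of
representatives of the orbits other than $Hb_1$. This is the group used in
\cite{Bas}. The retraction used there fixes $X$ and is constant on $gX$ for
$g\notin H$ \cite[Remark 2.2(3)]{Bas}. These two properties characterize
$\varphi$, since the geodesic from $\varphi(u)$ to $u$ avoids $o$. By
uniqueness, $\hmed$ is therefore the operation of \cite[Theorem 3.1]{Bas}.
Formulas \eqref{formula} and \eqref{cell} take the place of the descriptions
by reduced words given there.
\end{rem}

\subsection{The transitive closure}

This closure is obtained in \cite{Bas} by iterating the preceding one, but it
can be presented directly.

\begin{proof}[Proof of Theorem~\ref{trans}]
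Let $\fH$ be the median group with generators $\ol x$ $(x\in X)$ and relations
\[
\ol{b_1}=1,\qquad \ol{hx}=\ol{hb_1}\cdot\ol x,\qquad
\ol{m(x,y,z)}=m(\ol x,\ol y,\ol z),
\]
where $h\in H$ and $x,y,z\in X$. It acts freely and transitively on itself.
By the relations, $h\mapsto\ol{hb_1}$ and $x\mapsto\ol x$ form a morphism
$(H,X)\to(\fH,\fH)$. This is an embedding, since by Theorem~\ref{main} the
assignment $\ol x\mapsto x$ extends to a morphism $\fH\to(\hH,\hmed)$.

Let $(\psi_0,\psi):(H,X)\to(K,Y)$ be a morphism to a free transitive action.
Identifying $K$ with $Y$ by $k\mapsto k\psi(b_1)$ makes $K$ a median group in
which $\psi(b_1)=1$ and $\psi_0(h)=\psi(hb_1)$. A factorization
$(\Psi_0,\Psi)$ through $(\fH,\fH)$ has $\Psi(1)=1$, and hence $\Psi=\Psi_0$.
So it is the same thing as a morphism of median groups $\fH\to K$ sending each
$\ol x$ to $\psi(x)$. Exactly one such morphism exists, because the elements
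$\psi(x)$ satisfy the defining relations.

In the pointed category take $b_1$ to be the given base point. All the maps
above then preserve base points, and pointed morphisms between median groups
are morphisms of median groups. Thus $(H,X,b_1)\mapsto\fH$ is the required
reflection.
\end{proof}

\end{document}
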